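\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf A Tagged Particle in the Exclusion Process with Overtaking,\\
Diffusion Constants and $t\log t$ Superdiffusion}

\vspace{1cm}
Abstract
\end{center}
The displacement of one particle is studied in the steady state of Karimipour's multi-species exclusion process, where neighbours overtake at a rate equal to the difference of their speeds. For finitely many species the diffusion constant of each species is obtained exactly. For a continuous distribution of speeds it is proved that the variance grows as $\sigma^2t\log t$ and that the fluctuations are Gaussian. The constant $\sigma^2$ is given in closed form by the Stieltjes transform of the distribution of speeds. To leading order the fluctuations are determined by the initial configuration.
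\\ \\
{\bf key words}: asymmetric exclusion process, tagged particle, superdiffusion, traffic flow

\section{Introduction}

In this letter we find the fluctuations of the distance travelled by one particle in the $p$-species exclusion process ($p$-ASEP) of Karimipour [1]. The steady state, the equal time correlations and the average currents were obtained in [1]. They fix the average velocity of a particle, but its fluctuations depend on correlations at unequal times. We calculate these fluctuations for every $p$. Our main result is that for a continuum of speeds, $p=\infty$, the motion is no longer diffusive.

Let us recall what is known. In the one-species totally asymmetric process at density $\rho$, a tagged particle moves as a Poisson process of rate $1-\rho$ [2,3]. Its fluctuations are, to leading order, a linear function of the initial configuration [4,5]. The diffusion constant on a finite ring is also known [6]. For the $p$-ASEP the open chain was solved in [7] (see [8] for a review), and the diffusion of one impurity among particles of a single species was calculated in [9]. Sch\"utz and Zahra [10] have diagonalized the Euler equations for all finite $p$ by means of the zeros of the function $G$ below. The work closest to ours is that of Das, Dhar and Sabhapandit [11]. They studied the displacement $X_t$ for a continuum of speeds, found the limiting law of $X_t/t$, and compared the approach to it with simulations. As far as we know, neither the order of the variance nor a limit theorem for the fluctuations has been proved in that case.

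We count a vacancy as a particle of speed zero. Every site of $\mathbb{Z}$ then carries a speed, and two neighbours with speeds $a$ (left) and $b$ (right) are exchanged at rate $(a-b)_+$, where $y_\pm=\max(\pm y,0)$. On the ring all arrangements of given particles have equal weights [1]. On the infinite chain the corresponding steady state is the one in which the speeds are independent with a common law $\mu$. We allow any $\mu$ of bounded support, write $\av{\cdot}$ for the average over $\mu(da)$, and put
\begin{equation}\label{G}
u=\av{a},\qquad G(z)=\int\frac{\mu(da)}{a-z}.
\end{equation}
A particle of speed $v$ is placed at the origin, the other sites being in this steady state. Its position $X_t$ has average $(v-u)t$. We will prove the following two results.

\medskip\noindent
{\bf (A) A continuum of speeds.} {\it Suppose that $G(v+iy)$ has a finite limit $G_v$ as $y\downarrow0$, with $\im G_v>0$. Then
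\begin{equation}\label{main}
\lim_{t\to\infty}\frac{\Var X_t}{t\log t}=\sigma^2(v):=\frac{\im G_v}{\pi|G_v|^2}.
\end{equation}
The finite dimensional distributions of $\tau\mapsto(X_{\tau t}-(v-u)\tau t)/\sqrt{t\log t}$ converge to those of a Brownian motion of variance $\sigma^2(v)\tau$. Moreover $X_t$ differs from a sum of one-site functions of the initial speeds by an error of mean square $O(t\sqrt{\log t})$.}

\medskip\noindent
{\bf (B) A species of positive density.} {\it Suppose that $\mu(\{v\})>0$. Then
\begin{equation}\label{atom}
\Var X_t=D(v)\,t+O(t^{7/8}),\qquad D(v)=\int\frac{\nu(d\lambda)}{|\lambda-v|},
\end{equation}
where the finite measure $\nu$ is defined by
\begin{equation}\label{nu}
\int\frac{\nu(d\lambda)}{\lambda-z}=u-z-\frac1{G(z)}.
\end{equation}
The Brownian limit holds as in (A), with normalization $\sqrt t$ and variance $D(v)\tau$.}
\medskip

By Fatou's theorem, $G_v$ exists for Lebesgue almost every $v$, and $\im G_v/\pi$ is the density of the absolutely continuous part of $\mu$. So (A) and (B) cover $\mu$-almost every speed whenever $\mu$ has no singular continuous part. The hypothesis of (A) also holds at every $v$ near which $\mu$ has a positive H\"older continuous density.

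In the language of traffic, let the cars have density $\rho$ and let their speeds have such a density $P$ near $v>0$. Then
\begin{equation}
\sigma^2(v)=\frac{\rho P(v)}{\pi^2\rho^2P(v)^2+\Big(\rho\ {\rm p.v.}\!\displaystyle\int\frac{P(a)\,da}{a-v}-\frac{1-\rho}{v}\Big)^2}.
\end{equation}
For instance, on a full road with speeds uniform in $[0,1]$ one has $1/\sigma^2(v)=\pi^2+\log^2\frac{1-v}{v}$. The logarithm in \eqref{main} comes from density waves which travel at almost the velocity of the car. Each dyadic range of relative velocities between $t^{-1/2}$ and $1$ contributes an amount of order $t$. Other one dimensional systems with a continuum of velocities, such as hard rods [12] and the Toda lattice [13], show ordinary diffusion. In driven lattice gases, logarithmic corrections are familiar from two dimensions [14].

Result (B) is a many component version of the argument of [4,5]. Our two tools are also known: the forward and backward martingale estimate [15], and the block replacement which underlies the second order Boltzmann--Gibbs principle [16]. We derive the forms that we need in section 2. Applied in the lattice coordinate, they reach only relative velocities above $t^{-1/4}$. The new step is taken in section 3: for waves of relative velocity $\delta$, we measure distance by counting the particles whose speeds are within $\delta$ of $v$. In this coordinate the nonlinear part of the current is small by a factor $\delta$, and all scales down to $t^{-1/2}$ can be reached. Sections 4 and 5 deduce (B) and (A).

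\section{Time Correlations in the Steady State}

We subtract $v$ from all speeds and change the unit of time, so that from now on $v=0$ and $\mu$ is carried by $[-1,1]$. Both operations respect (A) and (B). We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $f^\circ=f-\av f$. The sign $\lesssim$ hides a constant which depends only on $\mu$.

Let $\eta=(\eta_x)_{x\ne0}$ be the speeds seen from the tagged particle, and let $x'=x+\sgn x$ be the outer neighbour of $x$. Besides the exchanges on the bonds $\{x,x'\}$, this process makes the jump $\eta\to S\eta$ at rate $(\eta_{-1})_+$ and the jump $\eta\to S^{-1}\eta$ at rate $(\eta_1)_-$. Here $S$ shifts the sequence one step to the right, skipping the origin, so that $(S\eta)_1=\eta_{-1}$.

On a ring the uniform measure is stationary, and hence the time reversed process is obtained by replacing every rate $(a-b)_+$ by $(a-b)_-$. The rates are bounded, so both facts pass to the infinite chain with the product measure. We denote the stationary expectation by $\E$.

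\medskip\noindent{\it Odd functions.}
For $x\ne0$ let $B_x(s,\eta)$ be odd, meaning that it changes sign when $\eta_x$ and $\eta_{x'}$ are exchanged. Let $B_0(s,\eta)$ be arbitrary. Define a function $V$ and its cost $\cC$ by
\[
V=\sum_{x\ne0}B_x+B_0-B_0\circ S^{-1},\qquad
\cC=\sum_{x\ne0}\E\frac{B_x^2}{|\eta_x-\eta_{x'}|}+\E\frac{B_0^2}{|\eta_{-1}|},
\]
with $0/0=0$. In our applications the first sum has almost surely finitely many terms. We claim that
\begin{equation}\label{odd}
\E\Big(\int_0^tV(s,\eta(s))\,ds\Big)^2\le4\int_0^t\cC\,ds .
\end{equation}
To see this, give the three kinds of jumps the increments
\[
\frac{B_x}{|\eta_x-\eta_{x'}|},\qquad \frac{B_0}{|\eta_{-1}|},\qquad -\frac{B_0\circ S^{-1}}{|\eta_1|}.
\]
A jump and its reverse have opposite increments. The sum of the increments, minus its compensator, is a martingale whose variance at time $t$ is at most $\int_0^t\cC\,ds$. The same holds for the reversed process. When these two random variables are added, the increments cancel. The forward and reversed rates add up to the denominators above, so what remains is $-\int_0^tV\,ds$. This proves \eqref{odd} for finitely many bonds, and Fatou's lemma gives the general case.

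\medskip\noindent{\it Windows of speeds.}
For $0<\delta\le1$ let $\kappa$ be the indicator function of the window $[-\delta,\delta]$, and put
\[
m=\av\kappa,\qquad \Lambda=1+\log(1/\delta),\qquad
\cR(q)=\iint\frac{(q(a)-q(b))^2}{|a-b|}\,\mu(da)\mu(db).
\]
We call $\delta$ admissible if
\begin{equation}\label{adm}
\delta\lesssim m\lesssim\delta,\qquad
\Big\langle\frac1{|a|+\delta}\Big\rangle\lesssim\Lambda,\qquad
\cR(\kappa)\lesssim\delta\Lambda .
\end{equation}
The value $\delta=1$ is admissible for every $\mu$. Under the hypothesis of (A), every interval $[r,2r]\subset(0,1]$ contains an admissible $\delta$, with constants independent of $r$.

Indeed, in that case $\im G(iy)=\av{y/(a^2+y^2)}$ lies between two positive constants for $0<y\le1$. Hence $\mu([-y,y])\le2y\im G(iy)\lesssim y$. Summation over dyadic shells gives the second bound in \eqref{adm}. It also shows that the speeds $|a|>Ky$ contribute $O(1/K)$ to $\im G(iy)$. The other speeds contribute at most $\mu([-Ky,Ky])/y$, so a large fixed $K$ gives $m\gtrsim\delta$.

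For the last bound choose $\delta$ uniformly in $[r,2r]$, and let $|a|\le|b|$. The probability that $\kappa(a)\ne\kappa(b)$ vanishes if $|a|>2r$, and is always at most $\min(1,|a-b|/r)$. The average of $\cR(\kappa)$ is therefore at most
\[
2\iint_{|a|\le2r}\frac{\mu(da)\mu(db)}{\max(r,|a-b|)}
\lesssim r\Big\langle\frac1{|a|+r}\Big\rangle\lesssim r\Lambda ,
\]
and some $\delta$ in the interval satisfies \eqref{adm}.

Put $\theta(a)=a\kappa(a)$ and $\theta_\pm(a)=a_\pm\kappa(a)$. Let $q$ be one of the functions $\kappa^\circ$, $\theta^\circ/\delta$, $\theta_\pm^\circ/\delta$. Then
\[
(q(a)-q(b))^2\le\delta^{-2}(a-b)^2\kappa(a)\kappa(b)+(\kappa(a)-\kappa(b))^2,
\]
so for admissible $\delta$ we have
\begin{equation}\label{q}
\av q=0,\qquad\|q\|^2\lesssim\delta,\qquad\cR(q)\lesssim\delta\Lambda .
\end{equation}

\medskip\noindent{\it Quadratic terms.}
Let $q$ satisfy \eqref{q} and let $t\ge\delta^{-2}$. For $x\ge0$ let $\zeta_x(s,\eta)$ depend only on $s$ and on the $\eta_y$ with $y\le x$. Suppose that for each $s$ the $\zeta_x$ are orthogonal, that almost surely only finitely many are nonzero, and that $\sum_x\E\zeta_x^2\le K$. Then
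\begin{equation}\label{quad}
\E\Big(\int_0^t\sum_{x\ge0}\zeta_x\,q(\eta_{x+1})\,ds\Big)^2\lesssim K\delta\,t^{3/2}\Lambda^{1/2}.
\end{equation}
The same holds with left and right interchanged. To prove it, take an integer $\ell\ge1$, set $\zeta_x=0$ for $x<0$, and write the sum as
\[
\sum_{y\ge1}q(\eta_y)\,\frac1\ell\sum_{x=y-\ell}^{y-1}\zeta_x
+\sum_{y\ge1}\big(q(\eta_y)-q(\eta_{y+1})\big)\sum_{x=y-\ell}^{y-1}\Big(1-\frac{y-x}\ell\Big)\zeta_x .
\]
The terms of the first sum are orthogonal. Its mean square is thus at most $\|q\|^2K/\ell$, and that of its time integral is $\lesssim t^2\delta K/\ell$. The terms of the second sum are odd, with total cost at most $\cR(q)\ell K$. By \eqref{odd} they contribute $\lesssim t\delta\Lambda\ell K$. Since $t\ge\delta^{-2}\ge\Lambda$, the choice $\ell=\lceil\sqrt{t/\Lambda}\,\rceil$ gives \eqref{quad}.

\section{Currents Through the Tagged Particle}

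For a function $\phi$ of the speed, let $N_t(\phi)$ be the sum of $\phi$ over the particles which overtake the tagged particle up to time $t$, minus the sum over those which it overtakes. Thus
\[
X_t=-N_t(1),\qquad\E N_t(\phi)=t\av{a\phi}.
\]
On the functions of mean zero in $L^2(\mu)$ define
\begin{equation}
(Ag)(a)=ag(a)-\av{ag},\qquad\|g\|_\delta^2=\|g\|^2+\delta^{-2}\|Ag\|^2 .
\end{equation}
The operator $A$ is self-adjoint, of norm at most one. It is the linearization of the currents of [1] in the frame of the tagged particle. If the initial fluctuations were simply transported by $A$, the fluctuation of $N_t(\phi)$ would be the finite sum
\begin{equation}\label{L}
L_t(\phi)=\sum_{x\ne0}\Big[\big(\one(x+tA>0)-\one(x>0)\big)\phi\Big](\eta_x(0)).
\end{equation}
Put $[\phi]=\|\,|A|^{1/2}\phi\|$, so that $[\phi]^2\le\|\phi\|\,\|A\phi\|$. A spectral value $\lambda$ of $A$ contributes to \eqref{L} at $t|\lambda|+O(1)$ sites, and these sets of sites increase with $t$. Therefore
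\begin{equation}\label{cov}
\E\,L_s(\phi)L_t(\phi)=\min(s,t)\,[\phi]^2+O(\|\phi\|^2).
\end{equation}

The central estimate of this letter is the following. {\it Let $\delta$ be admissible, let $T:=\delta^2t\ge1$, and let $\phi$ be real, bounded and of mean zero. Then}
\begin{equation}\label{key}
\E\big(N_t(\phi)-t\av{a\phi}-L_t(\phi)\big)^2\lesssim\cN R,\qquad
\cN=\frac{\|\phi\|_\delta^2}{\delta},\quad R=T^{3/4}\Lambda^{1/2}.
\end{equation}
To prove it we construct a quantity $Y_s$ which is close to $L_t(\phi)$ at $s=0$, is close to $N_t(\phi)$ at $s=t$, and grows at an almost constant rate in between.

\medskip\noindent{\it Two inequalities.}
For every $g$ of mean zero,
\begin{equation}\label{c}
|\av{ag}|^2\lesssim\delta\|g\|_\delta^2,\qquad
\av{(|a|+\delta)|g|^2}\lesssim\delta\Lambda\|g\|_\delta^2 .
\end{equation}
The first follows by squaring the identity $\av{ag}=ag-Ag$ and integrating it over the window. In the second, the window contributes at most $2\delta\|g\|^2$. Outside the window $g=(Ag+\av{ag})/a$, so the integrand is $\lesssim|Ag|^2/\delta+|\av{ag}|^2/(|a|+\delta)$, and \eqref{adm} applies.

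\medskip\noindent{\it The test function.}
Fix once and for all a smooth nondecreasing function $w$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $0\le s\le t$ put
\begin{equation}
\psi_n=w\Big(\frac{n+m(t-s)A}{R}\Big)\phi,\qquad g_n=\psi_{n+1}-\psi_n .
\end{equation}
These functions have mean zero, and $\partial_s\psi_n=-mA\psi_n'$, where the prime is the derivative in $n$. The spectral theorem gives
\begin{equation}\label{sums}
\sum_{n\in\mathbb Z}\|g_n\|_\delta^2\lesssim\frac{\|\phi\|_\delta^2}{R},\qquad
\sum_{n\in\mathbb Z}\|A(g_n-\psi_n')\|^2\lesssim\frac{\|A\phi\|^2}{R^3}.
\end{equation}
The second bound also holds with $g_{n-1}$ in place of $g_n$.

We will also need a pointwise bound. Write $w'(y)=\int e^{iky}\omega(k)\,dk$, where $\omega$ decreases rapidly. Then
\begin{align*}
w(y+\beta A)\phi&=w(y)\phi+\int\frac{e^{ik\beta A}\phi-\phi}{ik}\,e^{iky}\omega(k)\,dk,\\
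(e^{irA}\phi)(a)&=e^{ira}\phi(a)-i\int_0^re^{i(r-h)a}\av{a\,e^{ihA}\phi}\,dh .
\end{align*}
The group $e^{ihA}$ preserves $\|\cdot\|_\delta$, so \eqref{c} yields, for $\beta\ge0$,
\begin{equation}\label{sup}
\|w(y+\beta A)\phi\|_\infty\lesssim\|\phi\|_\infty+\beta\big(\|a\phi\|_\infty+\delta\sqrt{\cN}\big).
\end{equation}
The same formulas show that $\psi_n$ is smooth in $s$ in the supremum norm.

\medskip\noindent{\it The coordinate.}
Let $n_x$ be the number of particles strictly between $0$ and $x$ whose speeds lie in the window, and let $r_x=n_x\sgn x$. Write $g^x=g_{n_x}$ for $x>0$ and $g^x=g_{-n_x-1}$ for $x<0$.

The number $n_x$ depends only on the sites between $0$ and $x$. Consequently, if for each $x$ a function of mean zero is selected by $n_x$ and evaluated at $\eta_x$, the resulting random variables are orthogonal. On each side of the origin every value of $n_x$ is taken at $1/m$ sites on average. With $Z^\pm=\sum_{\pm x>0}g^x(\eta_x)$, we obtain from \eqref{sums}
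\begin{equation}\label{Z}
\sum_{x\ne0}\E\|g^x\|_\delta^2\lesssim\frac{\cN}{R},\qquad\E(Z^\pm)^2\lesssim\frac{\cN}{R}.
\end{equation}
Now define
\begin{equation}\label{Y}
Y_s=N_s(\phi)+\sum_{x\ne0}\big[\psi_{r_x}-\one(x>0)\phi\big](\eta_x),
\end{equation}
where everything is evaluated at time $s$. Only sites with $n_x\le R+mt$ contribute, and their number has moments of all orders. Hence $Y_t-Y_0$ is the time integral of a drift plus a square integrable martingale. We calculate both.

\medskip\noindent{\it Exchanges in the bulk.}
Put $a=\eta_x$, $b=\eta_{x'}$, $g=g^x$, and let $\pm$ be the sign of $x$. The exchange on $\{x,x'\}$ occurs at rate $(a-b)_\pm$ and changes $Y$ by exactly
\[
\pm\big(\kappa(b)g(a)-\kappa(a)g(b)\big).
\]
Since $\pm(a-b)_\pm=\frac12(a-b)\pm\frac12|a-b|$, its contribution to the drift is $(a-b)g(a)\kappa(b)$ plus an odd function. The latter is bounded by $|a-b|\,(\kappa(b)|g(a)|+\kappa(a)|g(b)|)$. With $c=\av{ag}$ we have the identity
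\begin{align}\label{split}
(a-b)g(a)\kappa(b)={}&c\,\kappa(a)+\big[mAg-\av\theta g\big](a)\nonumber\\
&+(Ag)(a)\,\kappa^\circ(b)-g(a)\,\theta^\circ(b)+c\,\big(\kappa(b)-\kappa(a)\big),
\end{align}
whose last term is again odd.

The speeds $a,b$ are independent of $n_x$. Given $n_x$, the cost of the two odd functions and the variance per unit time of the martingale of this bond are thus
\[
\lesssim m\av{(|a|+\delta)g^2}+c^2\cR(\kappa)\lesssim\delta^2\Lambda\|g\|_\delta^2 ,
\]
by \eqref{adm} and \eqref{c}. The sum over all bonds is $\lesssim\delta^2\Lambda\cN/R$.

The first term of \eqref{split} does not fluctuate at all once it is summed over $x$. On each side, exactly one particle of the window carries each value of $n_x$, and so
\begin{equation}\label{const}
\sum_{x\ne0}\av{ag^x}\kappa(\eta_x)=\sum_{n\in\mathbb Z}\av{ag_n}=\av{a\phi}.
\end{equation}
Each quadratic term that remains in \eqref{split} contains $A$ or $\theta$, and therefore a factor $\delta$. This is the reason for our choice of coordinate.

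\medskip\noindent{\it Jumps of the tagged particle.}
When a particle crosses the origin, the change of $N_s(\phi)$ cancels that of the terms $\one(x>0)\phi$ in \eqref{Y}. The crossing particle has $r_x=0$ before and after the jump. If its speed is outside the window, $Y$ does not change. Otherwise the coordinate of every other particle moves by one, and $Y$ changes by $Z^++Z^-\circ S$ under $S$, and by $-Z^+\circ S^{-1}-Z^-$ under $S^{-1}$. The contribution to the drift is
\begin{align}\label{anchor}
&\theta_+(\eta_{-1})\,(Z^++Z^-\circ S)-\theta_-(\eta_1)\,(Z^+\circ S^{-1}+Z^-)\nonumber\\
&\qquad=\av\theta(Z^++Z^-)+\theta^\circ(\eta_{-1})Z^++\theta^\circ(\eta_1)Z^-+B_0-B_0\circ S^{-1},
\end{align}
where $B_0=\theta_+(\eta_{-1})\,Z^-\circ S+\theta_-(\eta_{-1})\,Z^+$. Both $Z^+$ and $Z^-\circ S$ are independent of $\eta_{-1}$, and likewise for the jump in the other direction. So the cost of $B_0$ and the variance per unit time of the martingale of these jumps are $\lesssim\av{|a|\kappa}\cN/R\lesssim\delta^2\cN/R$.

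\medskip\noindent{\it The total drift.}
The terms with $\av\theta$ in \eqref{split} and \eqref{anchor} cancel. After adding the derivative in $s$, the drift of $Y$ is $\av{a\phi}+V+Q+H$. Here $V$ collects the odd functions and $B_0-B_0\circ S^{-1}$, and
\begin{align*}
Q&=\sum_{x\ne0}\Big[(Ag^x)(\eta_x)\kappa^\circ(\eta_{x'})-g^x(\eta_x)\theta^\circ(\eta_{x'})\Big]
+Z^-\theta^\circ(\eta_1)+Z^+\theta^\circ(\eta_{-1}),\\
H&=m\sum_{x\ne0}\big[A(g^x-\psi'_{r_x})\big](\eta_x).
\end{align*}
By \eqref{odd}, the martingale and $\int_0^t V\,ds$ have mean square $\lesssim T\Lambda\cN/R$.

The part of $Q$ with $x>0$, together with $Z^-\theta^\circ(\eta_1)$, consists of two sums of the form \eqref{quad}. In the first, $q=\kappa^\circ$, $\zeta_0=0$ and $\zeta_x=(Ag^x)(\eta_x)$. In the second, $q=\theta^\circ/\delta$, $\zeta_0=\delta Z^-$ and $\zeta_x=-\delta g^x(\eta_x)$. In both, \eqref{Z} gives $K\lesssim\delta^2\cN/R$. The rest of $Q$ is the mirror image.

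Finally, orthogonality and \eqref{sums} give $\E H^2\lesssim m\|A\phi\|^2/R^3\lesssim\delta^4\cN/R^3$. Altogether
\begin{equation}\label{middle}
\E\big(Y_t-Y_0-t\av{a\phi}\big)^2\lesssim
\cN\Big(\frac{T\Lambda}{R}+\frac{T^{3/2}\Lambda^{1/2}}{R}+\frac{T^2}{R^3}\Big)\lesssim\cN R .
\end{equation}

\medskip\noindent{\it The two ends.}
At $s=t$ we have $Y_t-N_t(\phi)=\sum_x(w(r_x/R)-\one(x>0))\phi(\eta_x)$. Its mean square is $\lesssim R\|\phi\|^2/m\lesssim\cN R$.

At $s=0$, let $\nu_\phi$ be the spectral measure of $\phi$ for $A$. Orthogonality gives
\[
\E\big(Y_0-L_t(\phi)\big)^2=\int\sum_{x\ne0}\E\Big|w\Big(\frac{r_x+mt\lambda}{R}\Big)-\one(x+t\lambda>0)\Big|^2\nu_\phi(d\lambda).
\]
Put $d=m|x+t\lambda|$ and $d_0=2R+\sqrt{mt|\lambda|}$. The summand is at most the probability that $|r_x-mx|\ge d-R$. Since $n_x$ is binomial,
\[
\E|r_x-mx|^4\lesssim1+(mx)^2\lesssim d^2+d_0^4 .
\]
So the summand is $\lesssim d^{-2}+(d_0/d)^4$ when $d\ge d_0$, and it is at most one otherwise. The sum over $x$ is therefore $\lesssim d_0/m\lesssim R(1+\lambda^2/\delta^2)/\delta$, and its integral is $\lesssim\cN R$. Together with \eqref{middle}, this proves \eqref{key}.

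The last calculation remains valid with $mx$ in place of $r_x$. It shows that the smoothed sum
\begin{equation}\label{Lt}
\tilde L_t(\phi)=\sum_{x\ne0}\Big[\Big(w\Big(\frac{m(x+tA)}{R}\Big)-\one(x>0)\Big)\phi\Big](\eta_x(0))
\end{equation}
satisfies $\E(\tilde L_t(\phi)-L_t(\phi))^2\lesssim\cN R$. Its terms are independent and centred, and they obey the bound \eqref{sup} with $\beta=mt/R\lesssim T^{1/4}/\delta$.

\section{Diffusion Constants}

We first identify the measure $\nu$. For $z\notin\mathbb R$ the function $1-1/(G(z)(a-z))$ has mean zero. Applying $A-z$ to it gives $a$ plus a constant, and the result must have mean zero. Hence
\begin{equation}\label{res}
(A-z)^{-1}a^\circ=1-\frac1{G(z)(a-z)}.
\end{equation}
The scalar product with $a^\circ=a-u$ is the right hand side of \eqref{nu}. Thus $\nu$ is the spectral measure of $a^\circ$.

We now prove (B). Put $\Phi=1-\one_{\{0\}}/\mu(\{0\})$, which is bounded and has mean zero. Particles of speed zero never cross the tagged particle, so $X_t=-N_t(\Phi)$. Also $A\Phi=a^\circ$, so that $\nu(d\lambda)=\lambda^2\nu_\Phi(d\lambda)$ and $[\Phi]^2=\int\nu(d\lambda)/|\lambda|=D$. Estimate \eqref{key} with $\delta=1$ reads
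\[
\E\big(X_t+ut+L_t(\Phi)\big)^2\lesssim t^{3/4},
\]
and \eqref{cov} gives \eqref{atom}. We may replace $L_t$ by $\tilde L_t$, whose terms are $O(t^{1/4})$. Lindeberg's theorem and \eqref{cov} then give the Brownian limit at any finite set of times.

For the $p$-ASEP we return for a moment to the original speeds $0=v_0<v_1<\dots<v_p$, with positive densities $\rho_0,\dots,\rho_p$. The function $G$ has one zero $z_k$ in each interval $(v_{k-1},v_k)$; these are the Riemann invariants of [10]. By \eqref{nu}, the measure $\nu$ consists of the masses $1/G'(z_k)$ at the points $z_k$. The diffusion constant of species $i$ is therefore
\begin{equation}
D(v_i)=\sum_{k=1}^p\frac1{|v_i-z_k|}\Big(\sum_{j=0}^p\frac{\rho_j}{(v_j-z_k)^2}\Big)^{-1}.
\end{equation}
For $p=1$, $v_1=1$ and $\rho_1=\rho$ we find $z_1=1-\rho$ and $D=1-\rho$, as in [2,3].

\section{Logarithmic Superdiffusion}

We now prove (A), again with $v=0$. Let $\delta_0=1$, and for $j\ge1$ choose an admissible $\delta_j\in[2^{-j},2^{1-j}]$. Denote the corresponding quantities by $\kappa_j$, $m_j$ and $T_j=\delta_j^2t$. For $t\ge4$ let $J$ be the largest integer with $2^J\le\sqrt t$, so that $1\le T_J\le16$. We decompose the constant function as
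\begin{equation}\label{dec}
1=\frac{\kappa_J}{m_J}+\Phi_t,\qquad
\Phi_t=\sum_{j=0}^{J-1}\phi_j,\qquad
\phi_j=\frac{\kappa_j}{m_j}-\frac{\kappa_{j+1}}{m_{j+1}}.
\end{equation}

Each $\phi_j$ has mean zero, vanishes outside $[-\delta_j,\delta_j]$, and is bounded by a constant times $1/\delta_j$. So we may apply \eqref{key} to $\phi_j$ with its own window $\delta_j$, and $\cN\lesssim\delta_j^{-2}$. The root mean square of the error is
\[
\lesssim\delta_j^{-1}T_j^{3/8}(\log t)^{1/4}=\sqrt t\;T_j^{-1/8}(\log t)^{1/4}.
\]
The sum of $T_j^{-1/8}$ over $j<J$ is bounded by a geometric series.

The particles of the last window cross the tagged particle only rarely. In fact $N_t(\kappa_J)-t\av{a\kappa_J}$ is a martingale of variance $t\av{|a|\kappa_J}\lesssim1$, plus the time integral of $\theta_+^\circ(\eta_{-1})-\theta_-^\circ(\eta_1)$. By \eqref{quad}, with the single term $\zeta_0=\delta_J$, this integral has mean square $\lesssim\sqrt{\log t}$. Since $m_J^{-2}\lesssim t$, we conclude that
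\begin{equation}\label{lin}
\E\big(X_t+ut+L_t(\Phi_t)\big)^2\lesssim t\sqrt{\log t}.
\end{equation}
This is the last assertion of (A).

To find the variance we must calculate $[\Phi_t]$. Put $\delta=\delta_J$ and $z=i\delta$. By \eqref{res},
\[
f:=\Phi_t-(A-z)^{-1}a^\circ=\frac1{G(z)(a-z)}-\frac{\kappa_J}{m_J}.
\]
We have $|G(z)|\gtrsim1$ and $\|(a-z)^{-1}\|^2=\im G(z)/\delta\lesssim1/\delta$, so $\|f\|^2\lesssim1/\delta$. The function $Af$ is obtained by centring $z/(G(z)(a-z))-a\kappa_J/m_J$, so $\|Af\|^2\lesssim\delta$. Hence $[f]\lesssim1$, and
\begin{equation}\label{Phi}
[\Phi_t]=\Big(\int\frac{|\lambda|\,\nu(d\lambda)}{\lambda^2+\delta^2}\Big)^{1/2}+O(1).
\end{equation}
This is the integral of \eqref{atom}, cut off at a distance of order $t^{-1/2}$ from the tagged speed.

The integral is evaluated by means of
\[
F(y):=\int\frac{y\,\nu(d\lambda)}{\lambda^2+y^2}=\frac{\im G(iy)}{|G(iy)|^2}-y ,
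\]
where we have used \eqref{nu}. This function tends to $\pi\sigma^2$ as $y\downarrow0$, and it is $O(1/y)$ at infinity. For all real $\lambda$,
\[
\int_\delta^\infty\frac{dy}{\lambda^2+y^2}=\frac{\arctan(|\lambda|/\delta)}{|\lambda|}
=\frac\pi2\,\frac{|\lambda|}{\lambda^2+\delta^2}+O\Big(\frac\delta{\lambda^2+\delta^2}\Big).
\]
Integration against $\nu$ gives
\begin{equation}\label{log}
\int\frac{|\lambda|\,\nu(d\lambda)}{\lambda^2+\delta^2}
=\frac2\pi\int_\delta^\infty F(y)\frac{dy}y+O(F(\delta))=(2\sigma^2+o(1))\log\frac1\delta .
\end{equation}
Since $2\log(1/\delta)=\log t+O(1)$, we obtain $[\Phi_t]^2=(\sigma^2+o(1))\log t$. Also $\|\Phi_t\|^2\lesssim\sqrt t$. Now \eqref{cov} and \eqref{lin} prove \eqref{main}.

It remains to prove the Gaussian limit. For fixed $\tau>0$ the functions $\Phi_{\tau t}$ and $\Phi_t$ differ by a bounded number of the $\phi_j$, and $[\phi_j]^2\le\|\phi_j\|\,\|A\phi_j\|\lesssim1$. By \eqref{cov} and \eqref{lin}, the covariance of $X_{\tau t}$ and $X_{\tau't}$ is therefore $(\min(\tau,\tau')\sigma^2+o(1))\,t\log t$.

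Estimate \eqref{lin} remains true when $L_t(\Phi_t)$ is replaced by $\sum_{j<J}\tilde L_t(\phi_j)$, each $\phi_j$ being smoothed with its own window. This is a sum over $x$ of independent centred terms. By \eqref{sup} each of them is
\[
\lesssim\sum_{j<J}\delta_j^{-1}T_j^{1/4}=\sqrt t\sum_{j<J}T_j^{-1/4}\lesssim\sqrt t ,
\]
which is negligible compared with $\sqrt{t\log t}$. Lindeberg's theorem thus applies to every linear combination of these sums at finitely many times $\tau t$. This completes the proof of (A).

In conclusion, the function $G$ determines the long time fluctuations of a particle both for discrete and for continuous speeds. In the continuous case they exceed the diffusive scale, and to leading order they can be read off from the initial arrangement of the other particles. We have not treated unbounded speeds, the singular continuous part of $\mu$, or tightness in path space. Speeds at which the density of $\mu$ vanishes are also left open, because the first bound in \eqref{adm} fails there.

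\bigskip
\noindent{\large\bf References}
\begin{enumerate}
\item V. Karimipour, {\it A Multi Species Asymmetric Exclusion Process, Steady State and Correlation Functions on a Periodic Lattice}, arXiv preprint (September 1998); Europhys. Lett. {\bf 47}, 304 (1999).
\item F. Spitzer, Adv. Math. {\bf 5}, 246 (1970).
\item C. Kipnis, Ann. Probab. {\bf 14}, 397 (1986).
\item P. A. Ferrari, Probab. Theory Relat. Fields {\bf 91}, 81 (1992); P. A. Ferrari and L. R. G. Fontes, Ann. Probab. {\bf 22}, 820 (1994).
\item P. Gon\c calves, Stochastic Process. Appl. {\bf 118}, 474 (2008).
\item B. Derrida, M. R. Evans and D. Mukamel, J. Phys. A {\bf 26}, 4911 (1993).
\item V. Karimipour, Phys. Rev. E {\bf 59}, 205 (1999), cond-mat/9808220; M. Khorrami and V. Karimipour, J. Stat. Phys. {\bf 100}, 999 (2000).
\item R. A. Blythe and M. R. Evans, J. Phys. A {\bf 40}, R333 (2007), arXiv:0706.1678.
\item C. Boutillier, P. Fran\c cois, K. Mallick and S. Mallick, J. Phys. A {\bf 35}, 9703 (2002).
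\item G. M. Sch\"utz and A. Zahra, {\it Hydrodynamics and boundary-induced phase transitions in the $n$-species particle-exchange process}, arXiv:2605.07615.
\item S. Das, D. Dhar and S. Sabhapandit, {\it Statistics of overtakes by a tagged agent}, arXiv:1804.07280.
\item P. A. Ferrari and S. Olla, {\it Macroscopic diffusive fluctuations for generalized hard rods dynamics}, Ann. Appl. Probab. (2025).
\item A. Aggarwal and M. Nicoletti, {\it Fluctuations for the Toda lattice}, arXiv:2604.14346.
\item Q. Moulard, {\it Superdiffusive Invariance Principle for the two-dimensional Asymmetric Simple Exclusion Process}, arXiv:2610.18847.
\item C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. {\bf 104}, 1 (1986); T. J. Lyons and W. Zheng, Ast\'erisque {\bf 157--158}, 249 (1988); T. Komorowski, C. Landim and S. Olla, {\it Fluctuations in Markov Processes} (Springer, 2012).
\item P. Gon\c calves and M. Jara, Arch. Ration. Mech. Anal. {\bf 212}, 597 (2014); P. Gon\c calves, M. Jara and M. Simon, J. Stat. Phys. {\bf 166}, 90 (2017).
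\end{enumerate}
\end{document}
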